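\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{Well-posedness of fully local monotone SPDEs with\\ monotonicity constants of arbitrary polynomial growth}
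\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
dX(t)=A(t,X(t))\,dt+B(t,X(t))\,dW(t),\qquad X(0)=x,
\]
in a Gelfand triple $V\subseteq H\subseteq V^*$, with coercivity exponent $\alpha>1$. R\"ockner, Shang and Zhang proved well-posedness when the local monotonicity constant grows at most like $\|u\|_V^\alpha+\|v\|_V^\alpha$. We replace $\alpha$ in this bound by any finite exponent. Above $\alpha$ we use three assumptions: $x$ lies in an interpolation space between $H$ and $V$, the noise is of lower order, and the drift is asymptotically monotone. For time-independent drifts the last one follows from their monotonicity condition. Counterexamples with $\alpha=2$ show that none of the three can be dropped, for any exponent above $\alpha$, and that uniqueness fails for every superpolynomial growth rate. The proof rests on a nonlinear maximal regularity theorem, which gives $X\in L^r(0,T;V)$ for every finite $r$ that the data allow.
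\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $V\subseteq H\subseteq V^*$ is a Gelfand triple. Thus $H$ is a separable Hilbert space, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $V$ is a reflexive Banach space with a continuous dense embedding into $H$. The pairing of $V^*$ and $V$ is written $\la\cdot,\cdot\ra$. We fix $T>0$, a probability space with a normal filtration $\{\mathcal F_t\}$, and a cylindrical Wiener process $W$ on a separable Hilbert space $U$. Our subject is the equation
\begin{equation}\label{eq}
dX(t)=A(t,X(t))\,dt+B(t,X(t))\,dW(t),\qquad X(0)=x\in H,
\end{equation}
with measurable coefficients $A:[0,T]\times V\to V^*$ and $B:[0,T]\times V\to L_2$. Here $L_2=L_2(U,H)$ denotes the Hilbert--Schmidt operators.

The variational theory of \eqref{eq} is due to Pardoux \cite{P} and to Krylov and Rozovskii \cite{KR}, who treated monotone coefficients. Liu and R\"ockner \cite{LR} introduced the local condition
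\begin{equation}\label{lm}
2\la A(t,u)-A(t,v),u-v\ra+\|B(t,u)-B(t,v)\|_{L_2}^2\le[C+\rho(u)+\eta(v)]\,\|u-v\|^2
\end{equation}
with one of $\rho,\eta$ equal to zero. Liu \cite{Liu} allowed both for additive noise. R\"ockner, Shang and Zhang \cite{RSZ} settled this fully local case for multiplicative noise, assuming that $V\subseteq H$ is compact. A related theory for quasilinear equations in Hilbert triples was developed by Agresti and Veraar \cite{AV}.

The uniqueness results of \cite{LR,Liu,RSZ} require
\begin{equation}\label{crit}
\rho(u)+\eta(u)\le C(1+\|u\|_V^{\alpha})\quad\text{on bounded subsets of }H,
\end{equation}
where $\alpha$ is the coercivity exponent. The reason is that Gronwall's lemma needs $\rho(X)$ and $\eta(X)$ to be integrable in time, and the energy estimate gives only $X\in L^\alpha(0,T;V)$. In contrast, the main theorem of \cite{RSZ} provides probabilistically weak solutions with no growth restriction on $\rho$ and $\eta$.

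The aim of this paper is to find out how much of this gap can be closed. We show that the exponent in \eqref{crit} may be replaced by $q\alpha$ for \emph{any} $q<\infty$ (Theorem \ref{main}). For $q>1$ we assume that $x$ lies in a trace space $\cH_q\supseteq V$, that $\|B(t,u)\|_{L_2}^2$ is of lower order than $\|u\|_V^\alpha$, and that $A$ is monotone up to an error of lower order when its arguments are close in $[0,T]\times H$. For $q=1$ none of this is needed, so the existence and uniqueness of strong solutions in \cite{RSZ} is included. Part I contains these results. In Part II we prove that each of the three assumptions is needed for every $q>1$, and that polynomial growth cannot be replaced by any superpolynomial rate.

The main step is to prove that every solution lies in $L^{q\alpha}(0,T;V)$ (Theorem \ref{reg}). For linear equations this is stochastic maximal regularity, see \cite{NVW}. Bechtel and Veraar \cite{BV} obtained a small gain of integrability for linear equations with symmetric drift, measurable time dependence and gradient noise, and asked for a nonlinear version. Our theorem is nonlinear and reaches every exponent, but it does not cover their rough setting. The closest nonlinear results that we know are those of Bul\'{\i}\v{c}ek, Ettwein, Kaplick\'y and Pra\v{z}\'ak \cite{BEKP,BKP} on deterministic power law fluids. They reach a uniqueness class by iterating estimates on time differences, using strong monotonicity and the form of the convective term. The plan of deducing uniqueness from regularity in time is theirs. Our setting has neither of these structures, and a time shift of \eqref{eq} changes the noise.

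We now outline the proof. Fix a level $\lambda$, and let $d_\lambda$ be the distance in $H$ to the ball $\{\|v\|_V^\alpha\le\lambda\}$. We cut $[0,T]$ by stopping times into intervals of length $d_\lambda(X)^2/\lambda$, on which the noise is a perturbation. On each interval, the variance of the path over a sliding window is almost decreasing. Its dissipation controls the excess of $\|X\|_V^\alpha$ over a multiple of its local mean, and this needs only coercivity in place of strong monotonicity. Summing over the intervals gives a good-$\lambda$ inequality. The use of level sets and level-dependent time scales follows the nonlinear Calder\'on--Zygmund theory of Caffarelli and Peral \cite{CP} and Acerbi and Mingione \cite{AM}. The inequality holds uniformly for Galerkin approximations. We pass to the limit by a variant of Minty's method with exponential weights (compare \cite{MS,LR}), in which each approximation carries its own weight. This is done on the given probability space and does not use compactness.

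Section \ref{app} gives applications to quasilinear systems and power law fluids. The letter $C$ stands for constants that may vary between occurrences. We write $\alpha'=\alpha/(\alpha-1)$, $r_+=\max\{r,0\}$, and $|I|$ for Lebesgue measure.

\section{Part I}

\subsection{Hypotheses and Main Results}

Fix $\alpha\in(1,\infty)$, $q\in[1,\infty)$, $c>0$, a function $f\in L^q(0,T)$ with $f\ge1$, and a continuous nondecreasing function $\Theta:[0,\infty)\to[1,\infty)$. Put
\[
\Phi(u)=\|u\|_V^\alpha,\qquad \rho(t,u)=\Theta(\|u\|)\,\big(f(t)+\Phi(u)\big)^q .
\]
We set $\Phi=\infty$ on $H\setminus V$. By reflexivity, the convex function $\Phi$ is lower semicontinuous on $H$. The following conditions are required for all $u,v,w\in V$ and all times outside a fixed null set.
\begin{itemize}
\item[(H1)] Hemicontinuity: $r\mapsto\la A(t,u+rv),w\ra$ is continuous on $\R$.
\item[(H2)$_q$] Local monotonicity of order $q$:
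\[
2\la A(t,u)-A(t,v),u-v\ra+\|B(t,u)-B(t,v)\|_{L_2}^2\le[\rho(t,u)+\rho(t,v)]\,\|u-v\|^2 .
\]
\item[(H3)] Coercivity: $2\la A(t,u),u\ra+\|B(t,u)\|_{L_2}^2\le f(t)(1+\|u\|^2)-c\,\Phi(u)$.
\item[(H4)] Growth: $\|A(t,u)\|_{V^*}^{\alpha'}\le\Theta(\|u\|)\,(f(t)+\Phi(u))$.
\item[(H5)] Noise of lower order: for all $R,\eps>0$ there is $C_{R,\eps}$ such that
\[
\|B(t,u)\|_{L_2}^2\le\eps\,\Phi(u)+C_{R,\eps}f(t)\qquad\text{if }\|u\|\le R .
\]
\item[(H6)] Asymptotic monotonicity: for all $R,\eps>0$ there are $\delta\in(0,1]$ and $C_{R,\eps}$ such that
\[
\la A(t,u)-A(s,v),u-v\ra\le\eps\,(\Phi(u)+\Phi(v))+C_{R,\eps}(f(t)+f(s))
\]
if $\|u\|,\|v\|\le R$, $\|u-v\|\le\delta$ and $|t-s|\le\delta$.
\end{itemize}

\begin{remark}\label{rem}
Condition (H2) of \cite{RSZ} is (H2)$_1$ with a polynomial $\Theta$. The linear growth of $B$ in $H$ assumed in \cite[Theorem 2.6]{RSZ} implies (H5), once its coefficient is absorbed in $f$. If $A$ is independent of $t$, then (H2)$_1$ implies (H6): choose $\delta$ with $\Theta(R)\delta^2\le\eps$. So for such drifts we have replaced (H2)$_1$ by two of its consequences. One keeps the factor $\|u-v\|^2$ and allows any power of the $V$-norm. The other keeps the power $\alpha$ and allows any modulus of continuity.

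Condition (H6) is stable under sums. By Young's inequality it also holds for every $A$ such that $\|A(t,u)\|_{V^*}^{\alpha'}$ satisfies the bound in (H5). Such lower order terms may be merely measurable in time.
\end{remark}

\begin{definition}
A solution of \eqref{eq} is a continuous adapted $H$-valued process $X$ such that, almost surely, $X\in L^\alpha(0,T;V)$ and the integrated form of \eqref{eq} holds in $V^*$ for all $t$.
\end{definition}

For $x\in H$ and $\lambda>0$ let $d_\lambda(x)=\min\{\|x-v\|:\Phi(v)\le\lambda\}$. This is $1$-Lipschitz in $x$ and decreases to $0$ as $\lambda\to\infty$. Put $[x]_1=\|x\|^2$ and
\[
[x]_q=\|x\|^2+\int_1^\infty\lambda^{q-2}d_\lambda(x)^2\,d\lambda\quad(q>1),\qquad \cH_q=\{x\in H:[x]_q<\infty\}.
\]
Convergence in $\cH_q$ means $[x_n-x]_q\to0$. Clearly $\cH_1=H$ and $V\subseteq\cH_q$. For orientation we note that, for $q>1$, $\cH_q$ is the real interpolation space $(H,V)_{1-2/p,p}$ with $p=2+\alpha(q-1)$, see \cite[Section 7.1]{BL}. For $\alpha=2$ this is the trace space of the linear theory.

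\begin{theorem}\label{main}
Assume (H1), (H2)$_q$, (H3), (H4) and, if $q>1$, also (H5) and (H6). Then for every $x\in\cH_q$ equation \eqref{eq} has a unique solution $X(\cdot,x)$ on the given probability space, and
\[
X(\cdot,x)\in C([0,T];\cH_q)\cap L^{q\alpha}(0,T;V)\quad\text{a.s.}
\]
It is locally Lipschitz in probability with respect to $x$: for every $R>0$,
\begin{equation}\label{lip}
\lim_{M\to\infty}\ \sup_{[x]_q,[y]_q\le R}\PP\Big(\sup_{t\le T}\|X(t,x)-X(t,y)\|>M\|x-y\|\Big)=0 .
\end{equation}
\end{theorem}

The regularity statement needs neither (H1) nor (H2)$_q$.

\begin{theorem}\label{reg}
Let $q>1$ and assume (H3)--(H6). Then every solution of \eqref{eq} belongs almost surely to $C([t_0,T];\cH_q)\cap L^{q\alpha}(t_0,T;V)$ for each $t_0\in(0,T)$. If $x\in\cH_q$, this also holds for $t_0=0$.
\end{theorem}

\begin{corollary}\label{cor}
Assume (H1) and (H3)--(H6) with $f$ constant. Let \eqref{lm} hold with $\rho$ and $\eta$ bounded by a polynomial in $\|\cdot\|_V$ of any degree. Then \eqref{eq} has a unique solution for every $x\in V$, and it lies a.s.\ in $L^r(0,T;V)$ for all $r<\infty$. Two solutions with initial values in $H$ that agree at a time $t_0>0$ agree on $[t_0,T]$.
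\end{corollary}

\begin{remark}
If $B$ has linear growth in $H$, the solution also satisfies the moment bounds of all orders in \cite[Theorem 2.6]{RSZ}. Their derivation in \cite[Lemma 2.10]{RSZ} uses only It\^o's formula, (H3) and that growth bound.
\end{remark}

\subsection{Proofs of the Main Results}

By (H3), (H4) and Young's inequality, we may enlarge $\Theta$ so that
\begin{equation}\label{dom}
\Phi(u)+\|A(t,u)\|_{V^*}^{\alpha'}+2|\la A(t,u),u\ra|+\|B(t,u)\|_{L_2}^2\le\Theta(\|u\|)(f(t)+\Phi(u))\le\rho(t,u).
\end{equation}
An \emph{It\^o process} is an adapted process with $dX=a\,dt+b\,dW$ and $X(0)\in H$, where $a,b$ are progressively measurable and, almost surely, $X\in L^\alpha(0,T;V)$, $a\in L^{\alpha'}(0,T;V^*)$, $b\in L^2(0,T;L_2)$. By \cite{KR} (see also \cite[Theorem 2.1]{GS}), it is continuous in $H$ and
\begin{equation}\label{ito}
d\|X\|^2=\big(2\la a,X\ra+\|b\|_{L_2}^2\big)\,dt+2(X,b\,dW).
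\end{equation}
For a solution of \eqref{eq}, (H3) shows that $e^{-\int_0^tf}(1+\|X(t)\|^2)+c\int_0^te^{-\int_0^sf}\Phi(X(s))\,ds$ is a nonnegative local supermartingale. Hence, for all $R>0$,
\begin{equation}\label{energy}
\sup_{t\le T}\E\|X(t)\|^2+\E\int_0^T\Phi(X)\,dt+R^2\,\PP\Big(\sup_{t\le T}\|X(t)\|\ge R\Big)\le C(1+\|x\|^2).
\end{equation}
In particular, our notion of solution agrees with that of \cite{RSZ}.

\medskip
We begin with two deterministic lemmas. Fix $L>0$. Until the end of the proof of Lemma \ref{good}, constants depend only on $\alpha,c,L,q$ and the parameters named, and not on the Gelfand triple.

Let $J=[0,t_1]$, $u\in C(J;H)\cap L^\alpha(J;V)$, $a\in L^{\alpha'}(J;V^*)$ and $0\le F\in L^1(J)$. Put $g=\Phi(u)$. We call $(u,a,F)$ a \emph{trajectory with error $e$} if $\int_JF\le e$, if
\[
2\la a,u\ra\le F-cg,\qquad\|a\|_{V^*}^{\alpha'}\le F+Lg\qquad\text{a.e.\ on }J,
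\]
and if, for all $s\le t$ in $J$ and all $v\in V$,
\begin{equation}\label{approx}
\Big|\,\|u_t-v\|^2-\|u_s-v\|^2-2\int_s^t\la a,u-v\ra\Big|\le2e+4\sqrt e\,\|u_0-v\| .
\end{equation}
Young's inequality then gives, a.e.\ on $J$ and for all $v\in V$,
\begin{equation}\label{young}
2\la a,u-v\ra\le-\tfrac c2g+C(F+\Phi(v)),\qquad|\la a,u-v\ra|\le\tfrac c8\Phi(v)+C(F+g).
\end{equation}
For an interval $I\subseteq J$ write $\osc(I)=\sup_{s,t\in I}\|u_t-u_s\|$.

\begin{lemma}
For a trajectory with error $e$, all $s\le t$ in $J$, all $v\in V$ and all intervals $I\subseteq J$,
\begin{align}
\|u_t-v\|^2+\frac c2\int_s^tg&\le\|u_s-v\|^2+C(t-s)\Phi(v)+Ce+4\sqrt e\,\|u_0-v\|,\label{cacc}\\
\osc(I)^2&\le C\Big(\int_Ig+e+\sqrt e\,\osc(J)\Big),\label{poin}\\
\osc([0,t])^2&\le C\Big(\int_0^tg+e\Big).\label{poin2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{approx} and \eqref{young}. For the second, pick $r\in I$ with $|I|g_r\le\int_Ig$. Apply \eqref{approx} with $v=u_r$ between $r$ and any other point of $I$, and use the second inequality in \eqref{young}. The third bound is the second one for the trajectory restricted to $[0,t]$, with the last term absorbed.
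\end{proof}

The next lemma is the source of the higher integrability.

\begin{lemma}\label{key}
Let $q>1$, $N\ge1$ and $\eta>0$. There are $\Lambda\ge1$ and $\eps_1\in(0,1)$ with the following property. Let $(u,a,F)$ be a trajectory with error $e$, let $\lambda>0$ and $0<h\le t_1$, and suppose that
\begin{gather}
\lambda t_1+\int_Jg+\osc(J)^2\le N\lambda h,\qquad e\le\eps_1\lambda h,\notag\\
\la a_r-a_s,u_r-u_s\ra\le\eps_1(g_r+g_s)+F_r+F_s\quad\text{for a.e.\ }(r,s)\in J^2.\label{am}
\end{gather}
Then $\int_h^{t_1}(g-\Lambda\lambda)_+\le\eta\,\Lambda^{1-q}\lambda h$.
\end{lemma}

\begin{proof}
Here $C,C_1,C_2$ may depend on $N$, but not on $\eta$, $\eps_1$ or the parameter $\vartheta$ below. Put $\omega=\sqrt{\eps_1}\,\lambda h$. For $v$ in the closed convex hull of $u(J)$, the error terms in \eqref{approx} and \eqref{cacc} are at most $C\omega$. The same holds in \eqref{poin}. We consider lengths $\ell$ with $\eps_1^{1/4}h\le\ell\le h/4$, so that
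\[
\omega h\le\lambda\ell^2\quad\text{and}\quad\omega\le\lambda\ell .
\]
For $t\in[\ell,t_1]$ let $I_t=[t-\ell,t]$. Let $\bar u_t$ and $\bar g_t^{\,\ell}$ be the means of $u$ and $g$ over $I_t$, and put $\mathcal V(t)=\int_{I_t}\|u-\bar u_t\|^2$.

\smallskip
\textbf{Claim 1}: for some $C_1\ge1$,
\begin{equation}\label{var}
\sup_{h/2\le t\le t_1}\mathcal V(t)+\int_{h/2}^{t_1}\int_{I_t}(g_r-C_1\bar g_t^{\,\ell})_+\,dr\,dt\le C\lambda\ell^2 .
\end{equation}
Differentiating $\mathcal V(t)=\int_{I_t}\|u\|^2-\ell\|\bar u_t\|^2$ and using \eqref{approx} with $v=\bar u_t$, we get
\begin{align*}
\mathcal V'(t)&=\|u_t-\bar u_t\|^2-\|u_{t-\ell}-\bar u_t\|^2\le2\int_{I_t}\la a,u-\bar u_t\ra+C\omega\\
&=\frac1\ell\int_{I_t}\int_{I_t}\la a_r-a_s,u_r-u_s\ra\,dr\,ds+C\omega .
\end{align*}
Apply the first inequality of \eqref{young} at time $r$ with $v=u_s$, and the second at time $s$ with $v=u_r$. This bounds the integrand by $-\frac c8(g_r-C_1g_s)+C(F_r+F_s)$. Where $g_r\le C_1g_s$ we use \eqref{am} instead. In both cases
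\[
\la a_r-a_s,u_r-u_s\ra\le-\tfrac c8(g_r-C_1g_s)_++\eps_1(g_r+g_s)+C(F_r+F_s).
\]
Jensen's inequality in $s$ now yields
\[
\mathcal V'(t)+\frac c8\int_{I_t}(g_r-C_1\bar g_t^{\,\ell})_+\,dr\le C\omega .
\]
Since $\int_{h/4}^{h/2}\bar g_t^{\,\ell}\,dt\le N\lambda h$, there is $t_*\in[h/4,h/2]$ with $\bar g_{t_*}^{\,\ell}\le4N\lambda$. By \eqref{poin}, $\mathcal V(t_*)\le\ell\osc(I_{t_*})^2\le C\lambda\ell^2$. Integrating from $t_*$ and using $t_1\le Nh$ proves the claim.

\smallskip
\textbf{Claim 2}: for some $C_2\ge4N$, all $t\in[h/2,t_1]$ and all $\vartheta\in(0,\frac12]$,
\begin{equation}\label{iter}
\bar g_t^{\,\vartheta\ell}\le C_2\big(\bar g_t^{\,\ell}+\vartheta^{-2}\lambda\big).
\end{equation}
By \eqref{var} there is $s\in[t-2\vartheta\ell,t-\vartheta\ell]$ with $\|u_s-\bar u_t\|^2\le C\lambda\ell/\vartheta$. Apply \eqref{cacc} on $[s,t]$ with $v=\bar u_t$. Since $\Phi(\bar u_t)\le\bar g_t^{\,\ell}$, we obtain $\frac c2\vartheta\ell\,\bar g_t^{\,\vartheta\ell}\le C\lambda\ell/\vartheta+C\vartheta\ell\,\bar g_t^{\,\ell}$, which is \eqref{iter}.

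\smallskip
Because $C_2$ does not depend on $\vartheta$, we may choose $\vartheta=\frac12(2C_2)^{-q}$. For an integer $j$ put
\[
\ell=\vartheta^jh/4,\qquad\eps_1=(\vartheta^j/4)^4,\qquad\Lambda=C_1(2C_2)^{j+1}\vartheta^{-2}.
\]
Start from $\bar g_t^{\,h/4}\le4N\lambda$ and apply \eqref{iter} $j$ times. This gives $C_1\bar g_t^{\,\ell}\le\Lambda\lambda$ on $[h/2,t_1]$. In particular $\int_{t_1-\ell}^{t_1}g\le\Lambda\lambda\ell$. Each $r\in[h,t_1-\ell]$ lies in $I_t$ for all $t\in[r,r+\ell]$, so by \eqref{var} the integral of $(g-\Lambda\lambda)_+$ over these $r$ is at most $C\lambda\ell$. Hence
\[
\int_h^{t_1}(g-\Lambda\lambda)_+\le C\Lambda\vartheta^j\lambda h=C(2C_1C_2\vartheta^{-2})^q\,2^{-j}\,\Lambda^{1-q}\lambda h .
\]
It remains to take $j$ large.
\end{proof}

We now sum this estimate over a random partition.

\begin{lemma}\label{good}
Let $q>1$. There are $\eps,\gamma\in(0,1)$ and $\Lambda,C\ge1$, depending only on $\alpha,c,L,q$, with the following property. Let $dX=a\,dt+b\,dW$ be an It\^o process and $g=\Phi(X)$. Let $\tau\le T$ be a stopping time such that $\|X\|$ is bounded by a constant on $[0,\tau)$ and $\E\int_0^\tau g<\infty$. Let $0\le F\in L^q(0,T)$, $\delta\in(0,1]$ and $\lambda_0\ge1$. Assume that almost surely, for a.e.\ $s,t<\tau$,
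\begin{itemize}
\item[(i)] $2\la a_t,X_t\ra\le F_t-cg_t$, \ $\|a_t\|_{V^*}^{\alpha'}\le F_t+Lg_t$ \ and \ $\|b_t\|_{L_2}^2\le F_t+\eps g_t$;
\item[(ii)] $\la a_t-a_s,X_t-X_s\ra\le\eps(g_t+g_s)+F_t+F_s$ if $|t-s|\le\delta$ and $\|X_t-X_s\|\le\delta$;
\item[(iii)] $d_{\lambda_0}(X_t)\le\eps\delta$.
\end{itemize}
Define
\[
G(\lambda)=\lambda^{q-1}\E\int_0^\tau(g-\lambda)_+,\qquad
\cD(\lambda)=\lambda^{q-1}\Big(\E\big[\one_{\{\tau>0\}}d_\lambda(X_0)^2\big]+\int_0^T(F-\eps\lambda)_+\Big).
\]
Then, for all $\lambda\ge\lambda_0$,
\begin{gather}
G(\Lambda\lambda)\le\tfrac12G(\gamma\lambda)+C\cD(\lambda),\label{gl}\\
\lambda^{q-1}\E\sup_{t<\tau}d_\lambda(X_t)^2\le C\big(G(\gamma\lambda)+\cD(\lambda)\big).\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\lambda\ge\lambda_0$ and $\kappa>0$. The process $D(t)=d_\lambda(X_t)^2$ is continuous, and $D(t)>0$ exactly when $g_t>\lambda$. Define stopping times by $\sigma_0=0$ and
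\[
h_k=\max\{D(\sigma_k)/\lambda,\kappa\},\qquad\sigma_{k+1}=(\sigma_k+h_k)\wedge\tau .
\]
They equal $\tau$ once $k\ge T/\kappa$. Put
\[
I_k=[\sigma_k,\sigma_{k+1}),\qquad J_k=[\sigma_k,\sigma_{k+2}],\qquad S_k=\{\sigma_k<\tau,\ D(\sigma_k)>\lambda\kappa\}\in\mathcal F_{\sigma_k}.
\]
On $S_k$ we have $\lambda h_k=D(\sigma_k)$. For $t\in J_k$ let
\[
m_t=\int_{\sigma_k}^tb\,dW,\qquad n_t=\int_{\sigma_k}^t\|b\|_{L_2}^2\,ds+2\int_{\sigma_k}^t(X-X_{\sigma_k},b\,dW),
\]
and put $e_k=\sup_{J_k}\|m\|^2+\sup_{J_k}|n|+\int_{J_k}F$. By \eqref{ito}, almost surely, for all $s\le t$ in $J_k$ and all $v\in V$ at once,
\[
\|X_t-v\|^2-\|X_s-v\|^2-2\int_s^t\la a,X-v\ra=n_t-n_s+2(X_{\sigma_k}-v,m_t-m_s).
\]
So, up to a time shift, $(X,a,F)$ is a trajectory on $J_k$ with error $e_k$. Set
\[
\Sigma=\E\sum_k\one_{S_k}\lambda|I_k|,\qquad\cE=\E\sum_k\one_{S_k}e_k,\qquad\cR=\int_0^T(F-\eps\lambda)_+ .
\]
These quantities are finite.

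\smallskip
\textbf{Step 1}: pathwise bounds on $S_k$. If $g_t\le\lambda$ for some $t\in I_k$, then $\lambda|I_k|\le D(\sigma_k)\le\osc(I_k)^2$. Otherwise $\lambda|I_k|\le\int_{I_k}g$. By \eqref{poin2}, in both cases $\lambda|I_k|\le C_3(\int_{I_k}g+e_k)$ with $C_3\ge1$. Put $\gamma=1/(2C_3)$. Then $\lambda|I_k|\le2C_3(\int_{I_k}(g-\gamma\lambda)_++e_k)$, and therefore
\begin{equation}\label{Sig}
\Sigma\le C(\cG+\cE),\qquad\text{where }\cG=\E\int_0^\tau(g-\gamma\lambda)_+ .
\end{equation}
Next let $v$ be the point of $\{\Phi\le\lambda\}$ nearest to $X_{\sigma_k}$. By \eqref{cacc},
\begin{equation}\label{c2}
D(t)+\|X_t-v\|^2+\int_{\sigma_k}^tg\le C\big(\lambda h_k+\lambda(t-\sigma_k)+e_k\big),\qquad t\in J_k .
\end{equation}
Taking $t=\sigma_{k+1}$ and recalling that $\kappa<h_k$, we find $\lambda h_{k+1}\le C(\lambda h_k+e_k)$. Inserting this in \eqref{c2} gives a constant $N\ge2$ such that
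\begin{equation}\label{c3}
\lambda|J_k|+\int_{J_k}g+\osc(J_k)^2+\sup_{J_k}D\le\tfrac N2(\lambda h_k+e_k).
\end{equation}
If $I_{k+1}$ is nonempty, then $h_k=|I_k|$. If it is empty, then $|J_k|=|I_k|$. Thus $\lambda|J_k|\le C(\lambda|I_k|+e_k)$ in either case.

\smallskip
\textbf{Step 2}: the errors are small. Let $\theta\in(0,1)$ and suppose $\eps\le\theta^2$. Since $S_k\in\mathcal F_{\sigma_k}$, the Burkholder--Davis--Gundy and Young inequalities give
\[
\E\one_{S_k}e_k\le C\,\E\one_{S_k}\Big[\theta\osc(J_k)^2+\theta^{-1}\int_{J_k}\big(\|b\|_{L_2}^2+F\big)\Big].
\]
Use \eqref{poin2}, (i), and the bounds $g\le\lambda+(g-\gamma\lambda)_+$ and $F\le\eps\lambda+(F-\eps\lambda)_+$. The bracket is then at most
\[
C\theta\Big(\lambda|J_k|+\int_{J_k}(g-\gamma\lambda)_++e_k\Big)+C\theta^{-1}\int_{J_k}(F-\eps\lambda)_+ .
\]
Almost every time lies in at most two of the $J_k$. Hence $\cE\le C\theta(\Sigma+\cG+\cE)+C\theta^{-1}\cR$. Together with \eqref{Sig}, this shows for all small $\theta$ that
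\begin{equation}\label{err}
\cE\le C\theta\,\cG+C\theta^{-1}\cR,\qquad\Sigma\le C\cG+C\theta^{-1}\cR .
\end{equation}

\smallskip
\textbf{Step 3}: the local estimate. Given $\eta>0$, take $\Lambda$ and $\eps_1$ from Lemma \ref{key}, and put $\eps=\min\{\eps_1,\theta^2,1/N\}$. We claim that on $S_k$
\begin{equation}\label{loc}
\int_{I_{k+1}}(g-\Lambda\lambda)_+\le\eta\Lambda^{1-q}\lambda|I_k|+N\eps_1^{-1}e_k .
\end{equation}
We may assume that $I_{k+1}$ is nonempty, so $h_k=|I_k|$. If $e_k>\eps_1\lambda h_k$, then \eqref{loc} follows from \eqref{c3}. Otherwise the left side of \eqref{c3} is at most $N\lambda h_k=ND(\sigma_k)$, and this is at most $\delta^2$ by (iii) and continuity. As $\lambda\ge1$, both $|J_k|$ and $\osc(J_k)$ are at most $\delta$. So (ii) gives \eqref{am} on $J_k$, and Lemma \ref{key} with $h=h_k$ proves \eqref{loc}.

For the first interval, \eqref{c2} gives $\sup_{I_0}D+\int_{I_0}g\le C(D(0)+e_0)$ on $S_0$.

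\smallskip
\textbf{Step 4}: covering. Let $E_\kappa$ be the union of the intervals $I_{k+1}$ for which $S_k$ occurs, together with $I_0$ if $S_0$ occurs. Let $\mu$ be the modulus of continuity of the path $D$, and let $t\in[0,\tau)\setminus E_\kappa$. Then either $t\in I_0$ and $D(0)\le\lambda\kappa$, or $t\in I_{k+1}$ and $D(\sigma_k)\le\lambda\kappa$. In the second case $h_k=\kappa$ and $h_{k+1}\le\kappa+\mu(\kappa)/\lambda$. In both cases
\[
D(t)\le\lambda\kappa+\mu\big(2\kappa+\mu(\kappa)/\lambda\big).
\]
Hence every $t<\tau$ with $g_t>\lambda$ belongs to $E_\kappa$ for all small $\kappa$.

The right sides of \eqref{err} do not depend on $\kappa$. We sum \eqref{loc} and let $\kappa\to0$ along a sequence. Fatou's lemma gives
\[
\E\int_0^\tau(g-\Lambda\lambda)_+\le C\big(\eta\Lambda^{1-q}+\theta/\eps_1\big)\cG+C_{\eta,\theta}\,\lambda^{1-q}\cD(\lambda),
\]
with $C$ independent of $\eta$ and $\theta$. Choose first $\eta$ and then $\theta$ so that the coefficient of $\cG$ is at most $\frac12(\gamma/\Lambda)^{q-1}$. This proves \eqref{gl}. Finally, on $E_\kappa$ we have $D\le C\big(D(0)+\sum_k\one_{S_k}(\lambda|I_k|+e_k)\big)$ by \eqref{c3} and the bound on $I_0$. So \eqref{sup} follows from \eqref{err} and Fatou's lemma as well.
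\end{proof}

Write $\widehat G(\lambda)=\int_\lambda^\infty G(\mu)\,d\mu/\mu$, and define $\widehat\cD$ in the same way. Integrate \eqref{gl} against $d\lambda/\lambda$ over $[\lambda_0,M]$. Since $G(\mu)\le\mu^{q-1}\E\int_0^\tau g$, the first term on the right is finite and can be absorbed. Letting $M\to\infty$, we get
\begin{equation}\label{Lq}
\frac1{q(q-1)}\,\E\int_0^\tau g^q=\widehat G(0)\le C\Big(\lambda_0^{q-1}\,\E\int_0^\tau g+\widehat\cD(\lambda_0)\Big).
\end{equation}
The contribution of $F$ to $\widehat\cD(\lambda_0)$ is at most $C\int_0^TF^q$. By \eqref{gl} and Fubini's theorem we also have, for $\lambda\ge\lambda_0$,
\begin{equation}\label{tail}
\widehat G(\Lambda\lambda)\le\tfrac12\widehat G(\gamma\lambda)+C\widehat\cD(\lambda),\qquad\E\int_0^\tau g^q\one_{\{g\ge2\lambda\}}\le C\widehat G(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{reg}]
Suppose first that $x\in\cH_q$. Given $R$, take $L=\Theta(R)$, then $\eps$ from Lemma \ref{good}, and then $\delta$ from (H6). For $\lambda_0\ge1$ let
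\[
\tau=\inf\{t:\|X_t\|\ge R\ \text{ or }\ d_{\lambda_0}(X_t)\ge\eps\delta\}\wedge T .
\]
By (H3)--(H6) and \eqref{energy}, Lemma \ref{good} applies with $F$ a multiple of $f$. Moreover $\widehat\cD(\lambda_0)<\infty$. So \eqref{Lq} and \eqref{sup} show that, almost surely on $\{\tau=T\}$,
\begin{equation}\label{fin}
\int_0^T\Phi(X)^q\,dt+\int_1^\infty\lambda^{q-2}\sup_{t\le T}d_\lambda(X_t)^2\,d\lambda<\infty .
\end{equation}
By Dini's theorem, $\sup_td_{\lambda_0}(X_t)\to0$ as $\lambda_0\to\infty$. Hence the events $\{\tau=T\}$ with integer $R$ and $\lambda_0$ exhaust $\Omega$, and \eqref{fin} holds almost surely. Since
\[
d_\lambda(X_t-X_s)\le\min\Big\{\|X_t-X_s\|,\ 2\sup_rd_{2^{-\alpha}\lambda}(X_r)\Big\},
\]
dominated convergence gives continuity in $\cH_q$.

For general $x$, \eqref{energy} shows that for a.e.\ $t_0$ we have $X_{t_0}\in V$ a.s. Repeat the argument from such a time, setting $\tau=t_0$ on $\{\Phi(X_{t_0})>\lambda_0\}$. The initial value then contributes nothing to $\cD(\lambda)$ for $\lambda\ge\lambda_0$.
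\end{proof}

We turn to existence, under the hypotheses of Theorem \ref{main}. Let $x_j$ be the point of $\{\Phi\le2^j\}$ nearest to $x$. Then $x_j\to x$ and $\|x_j\|\le\|x\|$. The space $V$ is separable because $V^*$ is. Choose increasing finite-dimensional subspaces $V_n$ containing $x_0,\dots,x_n$, with union dense in $V$. Let $d^n_\lambda$ be the distance to $V_n\cap\{\Phi\le\lambda\}$. Then
\begin{equation}\label{data}
d_\lambda^n(x_n)\le2d_{\lambda/2}(x),\qquad\lambda\ge1 .
\end{equation}
Indeed, the left side vanishes for $\lambda\ge2^n$, and it is at most $\|x_n-x_j\|$ if $2^j\le\lambda<2^{j+1}\le2^n$.

Let $P_n:V^*\to V_n$ extend the orthogonal projection of $H$ onto $V_n$. Let $Q_n$ be finite rank orthogonal projections increasing to the identity of $U$. Consider
\begin{equation}\label{gal}
dX_n=P_nA(t,X_n)\,dt+P_nB(t,X_n)Q_n\,dW,\qquad X_n(0)=x_n .
\end{equation}
The coefficients are continuous on $V_n$. To see this, let $u_k\to u$ in $V_n$. By (H4) the sequence $P_nA(t,u_k)$ is bounded. By (H2)$_q$, each cluster point $a$ satisfies $\la a-A(t,v),u-v\ra\le C\|u-v\|^2$ for $v\in V_n$ near $u$, so $a=P_nA(t,u)$ by (H1). Continuity of $B(t,\cdot)$ on $V_n$ then follows from (H2)$_q$. The coefficients are also locally monotone, coercive, and bounded on balls by integrable functions of $t$. Krylov's theorem \cite[Theorem 3.1.1]{LR2} therefore gives a unique strong solution of \eqref{gal}. It satisfies \eqref{energy} uniformly in $n$. Put $g_n=\Phi(X_n)$ and $\rho_n=\rho(\cdot,X_n)$.

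\begin{lemma}\label{ui}
For every $\iota>0$ there are stopping times $\tau_n\le T$ with $\PP(\tau_n<T)\le\iota$ such that the family $\{\rho_n\one_{[0,\tau_n)}\}$ is uniformly integrable on $\Omega\times[0,T]$. Its bound in $L^1$ depends on $x$ only through an upper bound for $[x]_q$.
\end{lemma}

\begin{proof}
Let $\tau_n^R=\inf\{t:\|X_n(t)\|\ge R\}\wedge T$. By \eqref{energy} we can fix $R>\|x\|$ with $\PP(\tau_n^R<T)\le\iota/2$.

The function $(d^n_\lambda)^2$ on $V_n$ is convex. Its gradient is the $2$-Lipschitz map $2(u-\Pi u)$, where $\Pi$ is the nearest point projection onto $V_n\cap\{\Phi\le\lambda\}$. The Hessians of its mollifications lie between $0$ and twice the identity, and they eventually vanish at each point where $\Phi<\lambda$. Apply It\^o's formula to the mollifications and pass to the limit. For any stopping time $\sigma\le\tau_n^R$ this gives
\[
\E\,d_\lambda^n(X_n(\sigma))^2\le d_\lambda^n(x_n)^2+\E\int_0^\sigma\one_{\{g_n\ge\lambda\}}\Big[2\la A(t,X_n),X_n-\Pi X_n\ra+\|B(t,X_n)\|_{L_2}^2\Big]dt .
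\]
By (H3) and (H4) the bracket is at most $-\frac c2g_n+C_R(f+\lambda)$.

Let $\nu_n(\lambda)=(\PP\otimes dt)\{g_n\ge\lambda\}$. By \eqref{energy}, $\int_0^\infty\nu_n(\lambda)\,d\lambda\le C$. So for $\mu\ge4$ there is $\lambda\in[\mu,\mu^2]$, depending on $n$, with $\lambda\nu_n(\lambda)\le C/\log\mu$. Using this $\lambda$, the bound $f\le\lambda+(f-\mu)_+$ and \eqref{data}, we get
\begin{equation}\label{nocon}
\E\,d_{\mu^2}^n(X_n(\sigma))^2+\E\int_0^\sigma g_n\one_{\{g_n\ge\mu^2\}}\le C_R\Big(d_{\mu/2}(x)^2+\frac1{\log\mu}+\int_0^T(f-\mu)_+\Big).
\end{equation}
The right side tends to $0$ as $\mu\to\infty$. For $q=1$, this and \eqref{energy} prove the lemma with $\tau_n=\tau_n^R$.

Let $q>1$, and take $L,\eps,\delta,F$ as in the proof of Theorem \ref{reg}. Put $\lambda_0=\mu^2$ and
\[
\tau_n=\tau_n^R\wedge\inf\{t:d_{\lambda_0}^n(X_n(t))\ge\eps\delta\}.
\]
By \eqref{nocon} with $\sigma=\tau_n$, we have $\PP(\tau_n<\tau_n^R)\le\iota/2$ for all $n$ if $\mu$ is large. Since $d_{\mu/2}(x)^2\le C\mu^{1-q}[x]_q$, the choice of $\mu$ depends on $x$ only through a bound for $[x]_q$.

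Now apply Lemma \ref{good} to $X_n$ in the finite-dimensional triple given by $V_n$ with the norms of $V$ and $H$. By \eqref{data}, $\sup_n\widehat\cD_n(\lambda)$ is finite and tends to $0$ as $\lambda\to\infty$. So \eqref{Lq} gives the $L^1$ bound. In particular $\beta=\lim_{\lambda\to\infty}\sup_n\widehat G_n(\lambda)$ is finite. The first inequality in \eqref{tail} gives $\beta\le\beta/2$, so $\beta=0$. The second one then gives uniform integrability.
\end{proof}

Put $r_n(t)=\int_0^t\rho_n\,ds$. By Lemma \ref{ui},
\begin{equation}\label{pM}
p_M:=\sup_n\PP(r_n(T)>M-1)\to0\qquad(M\to\infty),
\end{equation}
uniformly for $[x]_q$ bounded. Fix an integer $M\ge2$, let $\sigma_n=\inf\{t:r_n(t)\ge M\}\wedge T$, and define
\[
w_n=(e^{-r_n}-e^{-M})_+,\qquad k_n=-w_n'=\rho_ne^{-r_n}\one_{[0,\sigma_n)}\ge\rho_nw_n .
\]
Set
\begin{gather*}
Z_n=w_nX_n,\quad Y_n=w_n\|X_n\|^2,\quad z_n=k_nX_n,\quad\cA_n=w_nA(\cdot,X_n),\quad\cB_n=w_nB(\cdot,X_n),\\
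\Gamma_n=w_n\big(2\la A(\cdot,X_n),X_n\ra+\|P_nB(\cdot,X_n)Q_n\|_{L_2}^2\big)-k_n\|X_n\|^2,
\end{gather*}
and collect these processes in $\Xi_n=(w_n,Z_n,Y_n,k_n,z_n,\cA_n,\cB_n,\Gamma_n)$.

We have $\int_0^{\sigma_n}\rho_n\le M$. By \eqref{dom}, \eqref{ito} and the Burkholder--Davis--Gundy inequality, $X_n^*=\sup_{t\le\sigma_n}\|X_n(t)\|$ is bounded in $L^4(\Omega)$. On $\Omega\times[0,T]$, therefore, $w_n$, $Y_n$, $\cB_n$ and $\cB_n^*X_n$ are bounded in $L^2$, $Z_n$ is bounded in $L^\alpha(V)\cap L^2(H)$, and $\cA_n$ is bounded in $L^{\alpha'}(V^*)$.

The processes $k_n,z_n,\Gamma_n$ are dominated by $(1+(X_n^*)^2)\rho_n\one_{[0,\sigma_n)}$, and this family is uniformly integrable. Indeed, off the event $E=\{\tau_n<T\}\cup\{X_n^*>1/\iota\}$ we can use Lemma \ref{ui}. The integral over $E$ is at most $C_M\PP(E)^{1/2}$, which is uniformly small for small $\iota$.

By reflexivity and the Dunford--Pettis theorem, a subsequence of $\Xi_n$ converges weakly in the product of these spaces, with $L^1$ for $k_n,\Gamma_n$ and $L^1(H)$ for $z_n$. Call the limit $\Xi=(w,Z,Y,k,z,\cA,\cB,\Gamma)$; it is progressively measurable. We may assume that $\cB_n^*X_n$ converges weakly too, and that the same subsequence works for all $M$. Time integrals and stochastic integrals are weakly continuous. So we can pass to the limit in the equations for $w_n$, $Y_n$ and $(Z_n,v)$ with $v\in\bigcup_jV_j$. For suitable versions,
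\begin{equation}\label{lim}
dw=-k\,dt,\qquad dZ=(\cA-z)\,dt+\cB\,dW,\qquad dY=\Gamma\,dt+d\mathcal M,
\end{equation}
where $\mathcal M$ is a continuous martingale and $(w,Z,Y)(0)=(1-e^{-M})(1,x,\|x\|^2)$.

Define a bilinear form on the values of these processes by
\[
\mathcal Q(\Xi,\tilde\Xi)=\tilde w\,\Gamma-k\tilde Y-2\la\cA-z,\tilde Z\ra-(\cB,\tilde\cB)_{L_2}.
\]

\begin{lemma}\label{defect}
The process $Z$ is continuous in $H$, and $wY=\|Z\|^2$ and $\mathcal Q(\Xi,\Xi)=0$ almost everywhere.
\end{lemma}

\begin{proof}
Multiply (H2)$_q$ for the pair $(X_n,X_m)$ by $w_nw_m$. The right side is at most $(k_nw_m+k_mw_n)\|X_n-X_m\|^2$. Expanding, and using $\|P_nBQ_n\|_{L_2}\le\|B\|_{L_2}$, we obtain
\[
\mathcal Q(\Xi_n,\Xi_m)+\mathcal Q(\Xi_m,\Xi_n)\le0 .
\]
Also
\begin{equation}\label{pos}
w_nY_m+w_mY_n-2(Z_n,Z_m)=w_nw_m\|X_n-X_m\|^2\ge0 .
\end{equation}
Both inequalities are bilinear, so they pass to convex combinations. By Mazur's lemma, some convex combinations of the $\Xi_n$ converge to $\Xi$ almost everywhere. Hence $\mathcal Q(\Xi,\Xi)\le0$ and $\Delta:=wY-\|Z\|^2\ge0$ almost everywhere.

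In particular $Z\in L^\infty(0,T;H)$ a.s. By Lemma \ref{ito2} in the Appendix and \eqref{lim}, $Z$ is continuous in $H$, and $\Delta$ is a continuous semimartingale with drift $\mathcal Q(\Xi,\Xi)$. Thus $\Delta$ is a nonnegative local supermartingale with $\Delta(0)=0$. So it vanishes, and its drift vanishes too.
\end{proof}

\begin{lemma}\label{exist}
The subsequence $X_n$ converges in $H$, in $\PP\otimes dt$-measure, to a solution of \eqref{eq}.
\end{lemma}

\begin{proof}
By \eqref{pos}, $\lim_n\lim_m\E\int_0^Tw_nw_m\|X_n-X_m\|^2\,dt=2\,\E\int_0^T\Delta\,dt=0$. On $\{r_n(T)\le M-1\}$ we have $w_n\ge c_M:=e^{1-M}-e^{-M}$. Hence
\[
\limsup_n\limsup_m\E\int_0^T\min\{1,\|X_n-X_m\|\}\,dt\le2Tp_M .
\]
By \eqref{pM} and the triangle inequality, $X_n$ is Cauchy in measure. Call its limit $X$. For each $j$, $w_n(X_n-X)\one_{\{\|X\|\le j\}}$ is bounded in $L^2$ and tends to $0$ in measure. So $Z=wX$ for every $M$.

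Fix $M$. On $\{w>0\}$ put $a=(\cA-z+kX)/w$ and $b=\cB/w$. By \eqref{lim}, $d(Z/w)=a\,dt+b\,dW$ as long as $w>0$. For $v\in V$, multiply (H2)$_q$ for the pair $(X_n,v)$ by $w_n$. This gives
\begin{multline*}
\Gamma_n-2\la\cA_n-z_n,v\ra-k_n\|v\|^2-2\la A(t,v),Z_n-w_nv\ra-2(\cB_n,B(t,v))_{L_2}+w_n\|B(t,v)\|_{L_2}^2\\
\le\rho(t,v)\big(Y_n-2(Z_n,v)+w_n\|v\|^2\big).
\end{multline*}
The inequality is linear in $\Xi_n$. By Mazur's lemma it holds for $\Xi$, outside a null set that does not depend on $v$. On $\{w>0\}$, Lemma \ref{defect} gives $Y=w\|X\|^2$ and $\Gamma=k\|X\|^2+2\la\cA-z,X\ra+w\|b\|_{L_2}^2$. Substituting and dividing by $w$, we find
\[
2\la a-A(t,v),X-v\ra+\|b-B(t,v)\|_{L_2}^2\le\big(\rho(t,v)+k/w\big)\|X-v\|^2\qquad\text{for all }v\in V .
\]
Taking $v=X$ gives $b=B(t,X)$. Next take $v=X-sy$ with $y\in V$, divide by $s$ and let $s\downarrow0$. By (H1), $a=A(t,X)$.

So $Z/w$ solves \eqref{eq} until the nonincreasing process $w$ reaches $0$. Since $w_n(T)\to w(T)$ weakly in $L^1(\Omega)$,
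\[
0=\lim_n\E\big[w_n(T)\one_{\{w(T)=0\}}\big]\ge c_M\big(\PP(w(T)=0)-p_M\big).
\]
Thus $w$ stays positive on $[0,T]$ with probability at least $1-p_M$. The continuous processes $Z/w$ for different $M$ agree where both are defined, because each equals $X$ almost everywhere. Together they form a solution on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Existence is Lemma \ref{exist}. The regularity is Theorem \ref{reg} for $q>1$, and part of the definition for $q=1$. Let $X$ and $X'$ be any solutions starting from $x,y\in\cH_q$. By this regularity, $r(t)=\int_0^t[\rho(s,X)+\rho(s,X')]\,ds$ is finite almost surely. By \eqref{ito} and (H2)$_q$, $e^{-r}\|X-X'\|^2$ is a nonnegative local supermartingale. For $x=y$ it vanishes, which proves uniqueness. In general, the maximal inequality gives
\[
\PP\Big(\sup_{t\le T}\|X_t-X'_t\|>M\|x-y\|\Big)\le e^{2m}M^{-2}+\PP(r(T)>2m).
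\]
By Lemma \ref{exist}, lower semicontinuity and Fatou's lemma, $\PP(\int_0^T\rho(s,X)\,ds>m)\le p_m$, and likewise for $X'$. Now \eqref{lip} follows from \eqref{pM}.

In the corollary, (H2)$_q$ holds for all large $q$, and $V\subseteq\cH_q$. Its last assertion follows from Theorem \ref{reg} and the same uniqueness argument on $[t_0,T]$.
\end{proof}

\section{Part II}

In view of the weak existence theorem of \cite{RSZ}, one might hope that uniqueness needs no growth bound on the monotonicity constant. One might also hope to remove the assumptions that we added for $q>1$. This part shows that neither is possible.

\begin{theorem}\label{sharp}
In each of the following cases there is an equation \eqref{eq} with two different solutions starting from the same $x$. It has $\alpha=2$, a Hilbert space $V$ compactly embedded in $H$, and constant $f$, and it satisfies (H1), (H3) and (H4). In (a)--(c), $q>1$ is arbitrary and (H2)$_q$ holds.
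\begin{itemize}
\item[(a)] (Rougher initial value.) $B=0$, (H6) holds, and $x\in\cH_{q'}$ for all $q'\in[1,q)$.
\item[(b)] (Without (H6).) $B=0$ and $x\in V$.
\item[(c)] (Without (H5).) $A$ and $B$ are independent of $t$, (H6) holds, and $x=0$.
\item[(d)] (Superpolynomial growth.) $K:[0,\infty)\to[1,\infty)$ is any given function with $K(r)/r^m\to\infty$ for all $m$. The drift is independent of $t$, $B=0$, (H6) holds, $x\in V$, and
\[
\la A(u)-A(v),u-v\ra\le C\,K\big(\max\{\|u\|_V,\|v\|_V\}\big)\,\|u-v\|^2 .
\]
\end{itemize}
\end{theorem}

All four examples couple a parabolic equation to one scalar equation. Let $H_0=\ell^2$ with basis $(e_j)$. For numbers $1\le\lambda_j\to\infty$ put $\|u\|_{V_0}^2=\sum\lambda_ju_j^2$ and $\mathcal Lu=\sum\lambda_ju_je_j$. Given $N\ge2$ and $1\le r_1<r_2<\dots\to\infty$, define
\[
\chi_j(u)=\min\big\{(2\|u\|_{V_0}/r_j-1)_+,1\big\},\qquad\Psi(u,z)=\sup_{j\ge1}\chi_j(u)\min\{N^{j+1}|z|,1\}.
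\]
Let $J(r)$ be the number of $j$ with $r_j<2r$. If $\|u\|_{V_0},\|u'\|_{V_0}\le r$, only $j\le J(r)$ contribute, and so
\begin{equation}\label{Psi}
|\Psi(u,z)-\Psi(u',z')|\le2\|u-u'\|_{V_0}+N^{J(r)+1}|z-z'| .
\end{equation}

\begin{lemma}\label{switch}
Let $T=t_0+1$ and let $u$ be a progressively measurable $V_0$-valued process. Put
\[
E_j=\{t\in[t_0+2^{-j},t_0+2^{1-j}]:\|u(t)\|_{V_0}\ge r_j\}.
\]
Suppose that, with positive probability, $|E_j|\ge N^{-j}$ for all $j\ge1$. Then the equation $z'=\Psi(u,z)$, $z(0)=0$, has an adapted solution other than $z=0$.
\end{lemma}

\begin{proof}
Let $z^0(t)=(t-t_0)_+$ and $z^{n+1}(t)=\int_0^t\Psi(u,z^n)\,ds$. The function $\Psi(u,\cdot)$ is continuous and nondecreasing on $[0,\infty)$, vanishes at $0$, and is at most $1$. So $z^n$ decreases to an adapted solution. On the given event we claim that $z^n(t_0+2^{1-j})\ge N^{-j}$ for all $j\ge1$ and all $n$. This is clear for $n=0$. If it holds for $n$, then $z^n\ge N^{-j-1}$ on $E_j$. Hence $\Psi(u,z^n)=1$ on $E_j$, and the claim holds for $n+1$.
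\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In (a)--(c) we take $r_j=N^{j/(2q)}$ and an equation $du=A_0\,dt+B_0\,dW$ in $V_0\subseteq H_0$ that satisfies (H1), (H3), (H4) and
\[
2\la A_0(t,u)-A_0(t,u'),u-u'\ra+\|B_0(u)-B_0(u')\|_{L_2}^2\le-c_0\|u-u'\|_{V_0}^2,\qquad c_0>0 .
\]
We adjoin $z'=\Psi(u,z)$, $z(0)=0$, and work in $V_0\times\R\subseteq H_0\times\R$. Since $N^{J(r)}\le1+(2r)^{2q}$, \eqref{Psi} and Young's inequality give (H2)$_q$ for the system. Since $\Psi$ is continuous and bounded, the system satisfies (H1), (H3) and (H4). It satisfies (H6) if $A_0$ is independent of $t$. It remains to choose the equation for $u$ so that Lemma \ref{switch} applies.

\smallskip
(a) Let $\lambda_j=2^j$, $N=2$, $t_0=0$, and
\[
u'=-\mathcal Lu,\qquad u(0)=e^2\sum_{j\ge1}2^{-j/2}r_je_j .
\]
For $t\le2^{1-j}$, the $j$-th coordinate alone gives $\|u(t)\|_{V_0}\ge r_j$. Truncating the series gives $d_\lambda(u(0))^2\le C\lambda^{1-q}$. So $x\in\cH_{q'}$ for all $q'<q$.

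\smallskip
(b) Let $\lambda_j=2^j$ for $j\ge0$, $N=2$, $t_0=1$ and $s_j=1-2^{-j}$. Choose $\eps>0$ and $\omega\in(0,\pi/2)$ such that $\varrho=e^{-\eps}\sin\omega$ satisfies $\sqrt2\varrho\ge2^{1/(2q)}$. For $j\ge1$ and $t\in[s_{j-1},s_j)$ let
\[
u_{j-1}'=-2^j(\eps u_{j-1}+\omega u_j),\qquad u_j'=-2^j(\eps u_j-\omega u_{j-1}).
\]
For all other coordinates and times let $u_i'=-\eps2^iu_i$. These linear operators from $V_0$ to $V_0^*$ are bounded and strongly monotone, uniformly in $t$. Over $[s_{j-1},s_j]$ the pair $(u_{j-1},u_j)$ is rotated by $\omega$ and multiplied by $e^{-\eps}$. Take $u(0)=Me_0$ with $M=e^{4\eps}/\cos\omega$. Then $u_j(s_j)=M\varrho^j$ and $u_j(s_{j+1})=M\varrho^je^{-\eps}\cos\omega$. For $1\le t\le1+2^{1-j}$ it follows that $u_j(t)\ge\varrho^j$, and hence $\|u(t)\|_{V_0}\ge r_j$.

\smallskip
(c) Choose $\sigma^2<2$ with $\kappa:=1+2/\sigma^2<2q$. With independent Brownian motions $\beta_j$, let $t_0=0$ and
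\[
du_j=-\lambda_ju_j\,dt+\sigma\,(j^{-2}+\lambda_ju_j^2)^{1/2}\,d\beta_j,\qquad u_j(0)=0,\quad j\ge1 .
\]
The required conditions hold with $c_0=2-\sigma^2$. The process $j\sqrt{\lambda_j}\,u_j(t)$ has the law of $y(\lambda_jt)$, where $dy=-y\,dt+\sigma\sqrt{1+y^2}\,d\beta_1$ and $y(0)=0$. This diffusion is positive recurrent, and its invariant law $\pi$ has density proportional to $(1+y^2)^{-1-1/\sigma^2}$. So $\pi(|y|\ge r)\ge c_1r^{-\kappa}$ for $r\ge1$. Since $\kappa<2q$, we can fix $N$ so large that
\[
2^{-j}\pi(|y|\ge jr_j)\ge c_12^{-j}j^{-\kappa}N^{-j\kappa/(2q)}>N^{-j}\qquad\text{for all }j\ge1 .
\]
By the ergodic theorem, the left side is the almost sure limit, as $\lambda\to\infty$, of the measure of $\{t\in[2^{-j},2^{1-j}]:|y(\lambda t)|\ge jr_j\}$. We can therefore choose $\lambda_j\ge j$ with $\PP(|E_j|<N^{-j})\le2^{-j-1}$. Then Lemma \ref{switch} applies.

\smallskip
(d) Let $\lambda_j=2^j$ for $j\ge0$, $N=2$ and $t_0=1$. Fix a smooth $\psi$ with $\psi(s)=0$ for $s\le-2$ and $\psi(s)=e^{1-s}$ for $s\ge-1$. Then $\zeta=\psi'+\psi$ vanishes outside $(-2,-1)$. Since $\log K(r)/\log r\to\infty$, for any $m_0>0$ there is a nondecreasing function $m\ge m_0$ with $m(r)\to\infty$ and $m(2r)\le\log K(r)/(8\log r)$ for large $r$. Put
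\[
r_1=1,\quad r_{j+1}=r_je^{1/m(r_j)},\qquad a_0=1,\quad a_j=(r_{j+1}^2-r_j^2)^{1/2}\quad(j\ge1).
\]
Then $r_j\to\infty$, $a_j/r_j\to0$ and $\sum_{i<j}a_i^2=r_j^2$. Take $m_0$ so large that $a_j\le r_j/(4\|\zeta\|_\infty+2)$ for $j\ge1$. In particular $\sum2^{-j}a_j^2<\infty$. For $r\ge1$ we have $J(r)\le1+m(2r)\log(2r)$. So $4^{J(r)}\le4K(r)^{1/2}$ for large $r$, and
\begin{equation}\label{K}
(1+r^2)4^{J(r)}\le CK(r),\qquad r\ge0 .
\end{equation}
On $V_0\times\R^2$ define
\[
A(u,s,z)=\big(-\mathcal Lu+R(u,s),\,1,\,\Psi(u,z)\big),\qquad R(u,s)=\sum_{j\ge1}2^{j/2}a_j\,\zeta(2^js)\,\chi_j(u)\,e_j .
\]
For each $s$ at most one term of $R$ is nonzero, and $\|2^{j/2}e_j\|_{V_0^*}=1$. So $R(\cdot,s)$ is $\frac12$-Lipschitz from $V_0$ to $V_0^*$, and $R(0,s)=0$. If $\|u\|_{V_0}\le r$, then $R(u,\cdot)$ is Lipschitz with constant $Cr2^{J(r)}$. This gives (H1), (H3) and (H4). Together with \eqref{Psi}, \eqref{K} and Young's inequality, it also gives the asserted monotonicity bound. Since $a_j/r_j\to0$, we have $\|R(u,s)\|_{V_0^*}\le\eps\|u\|_{V_0}+C_\eps$ for every $\eps>0$. So (H6) holds by Remark \ref{rem}.

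Finally let $s=t-1$ and $u(t)=\sum_{j\ge0}2^{-j/2}a_j\psi(2^js)e_j$. This function lies in $C([0,2];H_0)\cap L^2(0,2;V_0)$, and $u(0)=e^2e_0$. As $\psi\ge1$ on $[-1,1]$, we have $\|u(t)\|_{V_0}\ge r_j$ whenever $|s|\le2^{1-j}$. Thus $\chi_j(u(t))=1$ wherever $\zeta(2^js)\ne0$, which shows that $u'=-\mathcal Lu+R(u,s)$. The same lower bound allows us to apply Lemma \ref{switch}. We obtain two solutions starting from $(e^2e_0,-1,0)$.
\end{proof}

\section{Applications}\label{app}

We give two illustrations of Theorem \ref{main} with $q>1$. In both, $\mathcal O\subset\R^d$ is a bounded domain, $B$ is independent of $t$, and $\|\cdot\|_r$ is the norm of $L^r(\mathcal O)$.

\begin{example}[Quasilinear systems]
Let $\alpha\ge2$ and $\alpha>d$, and put $V=W_0^{1,\alpha}(\mathcal O;\R^k)$ and $H=L^2(\mathcal O;\R^k)$. Let $B:H\to L_2$ be Lipschitz, and consider
\[
du=\big[\nabla\cdot(|\nabla u|^{\alpha-2}\nabla u)+a_0(t,\xi,u)\big]dt+B(u)\,dW,\qquad\xi\in\mathcal O .
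\]
Suppose that $a_0$ is a Carath\'eodory function and that, for some $\gamma\ge0$,
\begin{gather*}
|a_0(t,\xi,u)|\le C\big(1+|u|^{(\alpha-1)(d+2)/d}\big),\qquad a_0(t,\xi,u)\cdot u\le C(1+|u|^2),\\
\big(a_0(t,\xi,u)-a_0(t,\xi,v)\big)\cdot(u-v)\le C(1+|u|^\gamma+|v|^\gamma)|u-v|^2 .
\end{gather*}
The uniqueness result of \cite[Example 4.1]{RSZ} requires $\gamma\le\alpha(1+2/d)-2$. Here $\gamma$ is arbitrary.

The Gagliardo--Nirenberg inequality gives $\|a_0(t,\cdot,u)\|_{\alpha'}^{\alpha'}\le C(1+\|u\|^{2\alpha/d}\Phi(u))$. Conditions (H1), (H3) and (H4) follow in the usual way. The same bound gives (H6), because the principal part is monotone and $\|w\|_\alpha\le\eps\|w\|_V+C_\eps\|w\|$. Since $V\subseteq L^\infty$, (H2)$_q$ holds whenever $q\alpha\ge\gamma$. So the system has a unique solution for every initial value in $V$. For instance, when $k=1$ one may take $a_0(u)=u\sin(u^m)$ for any $m\in\mathbb N$.
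\end{example}

\begin{example}[Power law fluids]
Let $d\ge3$ and
\[
p\ge\frac{3d+2}{d+2},\qquad\frac d2<p<1+\frac d2,\qquad q=\frac2{2p-d}>1 .
\]
For $d=3$ this is the range $11/5\le p<5/2$. Let $V$ and $H$ be the closures of the divergence free test fields in $W^{1,p}$ and $L^2$, and let $\alpha=p$. With $Du$ the symmetric gradient and $\nu>0$, put
\[
\la A(t,u),w\ra=-\int_{\mathcal O}\nu(1+|Du|)^{p-2}Du:Dw+\int_{\mathcal O}(u\otimes u):\nabla w+\la h(t),w\ra ,
\]
where $h\in L^{qp'}(0,T;V^*)$. We allow gradient noise:
\[
\|B(u)-B(v)\|_{L_2}^2\le\nu_0\|\nabla(u-v)\|_2^2+C\|u-v\|^2,\qquad\nu_0<\nu .
\]
Take $f=C(1+\|h\|_{V^*}^{p'})$. Condition (H1) is clear. Conditions (H3) and (H5) follow from Korn's inequality and $p>2$. For the others we use
\begin{equation}\label{gn}
\|w\|_{2p'}^2\le C\|w\|_V^{2\vartheta}\|w\|^{2-2\vartheta},\qquad\|w\|_{2p'}^2\le C\|\nabla w\|_2^{d/p}\|w\|^{2-d/p},
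\end{equation}
where $\vartheta=d/(p(d+2)-2d)<1$. The bound $p\ge(3d+2)/(d+2)$ says that $2\vartheta\le p-1$, which gives (H4).

Let $w=u-v$. The viscous term contributes at most $-\frac\nu2\|\nabla w\|_2^2$ to $\la A(t,u)-A(s,v),w\ra$, and the convective term contributes at most $\|v\|_V\|w\|_{2p'}^2$. By the first inequality in \eqref{gn}, the latter is at most $C\|w\|^{2-2\vartheta}(1+\Phi(u)+\Phi(v))$. This proves (H6). By the second, it is at most $\eps\|\nabla w\|_2^2+C_\eps\Phi(v)^q\|w\|^2$. This proves (H2)$_q$.

Theorem \ref{main} now gives a unique probabilistically strong solution for every $x\in\cH_q$, and in particular for every $x\in V$. The case $q=1$ corresponds to $p\ge1+d/2$, which is the uniqueness range of Terasawa and Yoshida \cite{TY}. For $d=3$ and $B=0$, uniqueness for $p\ge11/5$ was proved in \cite{BKP}, with $x\in V$ and some fractional differentiability of $h$ in time.
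\end{example}

\section{Appendix}

Lemma \ref{defect} uses It\^o's formula with an additional drift in $L^1(0,T;H)$. Formulas of this kind go back to Pardoux \cite{P}. We include a reduction to \eqref{ito}.

\begin{lemma}\label{ito2}
Let $Z(t)=Z_0+\int_0^t(a+z)\,ds+\int_0^tb\,dW$ in $V^*$, where $Z_0\in H$, the processes $a,z,b$ are progressively measurable, and $\E\int_0^T\|b\|_{L_2}^2<\infty$. Suppose that almost surely $a\in L^{\alpha'}(0,T;V^*)$, $z\in L^1(0,T;H)$ and $Z\in L^\alpha(0,T;V)\cap L^\infty(0,T;H)$. Then $Z$ is almost surely continuous in $H$, and
\[
d\|Z\|^2=\big(2\la a+z,Z\ra+\|b\|_{L_2}^2\big)\,dt+2(Z,b\,dW).
\]
\end{lemma}

\begin{proof}
The separable space $V$ has an equivalent G\^ateaux differentiable norm. Let $\mathcal J:V\to V^*$ be the derivative of its $\alpha$-th power. This operator is hemicontinuous, monotone and coercive, with growth of order $\alpha-1$. By the classical existence theorem \cite[Theorem 4.2.4]{LR2}, there is an It\^o process $y$ with $dy=-\mathcal Jy\,dt+b\,dW$ and $y(0)=Z_0$.

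The difference $v=Z-y$ satisfies $v'=(a+\mathcal Jy)+z$ and $v(0)=0$. Extend it by $0$ to negative times and put $v_h(t)=h^{-1}\int_{t-h}^tv\,ds$. Almost surely, as $h\to0$, $v_h$ converges to $v$ in $L^\alpha(0,T;V)$ and stays bounded in $L^\infty(0,T;H)$. The two parts of $v_h'$ converge to $a+\mathcal Jy$ in $L^{\alpha'}(0,T;V^*)$ and to $z$ in $L^1(0,T;H)$. The identity
\[
\|v_h(t)-v_{h'}(t)\|^2=2\int_0^t\la v_h'-v_{h'}',v_h-v_{h'}\ra\,ds
\]
then shows that $v_h\to v$ in $C([0,T];H)$. Since $v_h$ is adapted and $v_h'\in L^\infty(0,T;H)$, the sum $y+v_h$ is an It\^o process. Apply \eqref{ito} to it and let $h\to0$.
\end{proof}

\end{document}
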